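\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=20mm,right=20mm,bottom=23mm,top=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\hV}{\widehat{\mathcal V}}

\begin{document}
\title{\Large\textbf{THE EXACT SATURATION NUMBER FOR A $\V$ WITH AN ISOLATED POINT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced saturation number $\sat(n,\mathcal P)$ of a finite poset $\mathcal P$ is the least size of a family of subsets of $[n]$ that is maximal subject to having no induced copy of $\mathcal P$. Ivan and Jaffe completed the bounded-linear dichotomy for 4-point posets by showing that the poset $\hV$, a $\V$ together with an isolated point, has saturation number between $n/2+2$ and $n+2$. They conjectured that the upper bound is the true value.

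We prove this conjecture: $\sat(n,\hV)=n+2$ for every $n\geq2$. We also find all the extremal families. Up to relabelling, there are exactly two when $n\geq4$.

We then extend linearity to a $\V$ together with any number $k$ of isolated points, and determine the order of the dependence on $k$. For large $n$, the saturation number lies between $n/(4k+1)$ and $100n/k$. In particular, a linear saturation number can have arbitrarily small slope.
\end{abstract}

\section{Introduction}
Let $\mathcal P$ be a finite poset and let $\F$ be a family of subsets of $[n]=\{1,\dots,n\}$. An \textit{induced copy} of $\mathcal P$ in $\F$ is a subfamily which, ordered by inclusion, is isomorphic to $\mathcal P$. We consider no other kind of copy. The family is $\mathcal P$-\textit{free} if it has no copy of $\mathcal P$, and $\mathcal P$-\textit{saturated} if it is a maximal $\mathcal P$-free family of subsets of $[n]$. The \textit{induced saturation number} $\sat(n,\mathcal P)$, introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{FKK}, is the least size of a $\mathcal P$-saturated family.

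Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{KLM} showed that an unbounded saturation number is at least $\log_2n$, and proposed a much stronger bound.

\begin{conjecture}[\cite{KLM}]\label{conj}
If $\sat(n,\mathcal P)$ is unbounded, then $\sat(n,\mathcal P)\geq n+1$.
\end{conjecture}

Freschi, Piga, Sharifzadeh and Treglown \cite{FPST} raised the general bound to $2\sqrt n$ for $n\geq12$. This order is best possible, as Ivan and Jaffe \cite{IJfalse} recently disproved the conjecture with a 5-point poset whose saturation number is $\Theta(\sqrt n)$. Exact values remain scarce. Among them are $n+1$ for the poset $\V$ (one point below two incomparable points) \cite{FKK} and for the diamond \cite{IJdiamond}, and $n+2$ for the $Y$ poset \cite{FPST}.

On at most 4 points, every saturation number is bounded or linear. The last case of this statement was settled by Ivan and Jaffe \cite{IJ}. Write $\V+\A_k$ for the poset consisting of a $\V$ and $k$ isolated points, and put $\hV=\V+\A_1$.

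\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \p in {(0,0),(-0.8,1.3),(0.8,1.3),(1.8,0.65),(6,0),(5.2,1.3),(6.8,1.3),(7.8,0.65),(8.6,0.65),(10.2,0.65)} \fill \p circle (2.5pt);
\draw (-0.8,1.3)--(0,0)--(0.8,1.3);
\draw (5.2,1.3)--(6,0)--(6.8,1.3);
\node at (9.4,0.65) {$\cdots$};
\node at (0.5,-0.7) {$\hV$};
\node at (7.7,-0.7) {$\V+\A_k$};
\end{tikzpicture}
\end{center}

The main theorem of \cite{IJ} states that $n/2+2\leq\sat(n,\hV)\leq n+2$ for $n\geq2$, and its authors conjectured that the upper bound is exact. In this paper we prove that indeed
$$\sat(n,\hV)=n+2\qquad\text{for all }n\geq2,$$
and we classify the saturated families of this size (Theorem~\ref{thm:main}). We also show (Theorem~\ref{thm:k}) that for every $k\geq1$ and all large $n$,
$$\frac{n}{4k+1}\leq\sat(n,\V+\A_k)\leq\frac{100n}{k}.$$
Thus linearity survives any number of isolated points, although the bound $n+1$ does not.

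Our strategy for $\hV$ starts from that of \cite{IJ}. One reduces to families in which no non-trivial set is comparable to every member, fixes a minimal non-empty member $M$, and finds a member of the family to witness each element of the ground set. A factor of 2 is lost in \cite{IJ} because one set can witness both an element inside $M$ and an element outside it. We regard such a set as an edge of a graph on $[n]$. Only the tree components of this graph have fewer witnesses than vertices, and each is short by just one. An exchange argument then assigns to every tree its own member of the family that witnesses nothing.

For general $k$, the lower bound comes from a different argument, which counts the traces of the family on a carefully chosen subset of $[n]$. The upper bound comes from stacking grids with about $k^2/9$ cells, each of which costs only $O(k)$ sets.

Section 2 collects the basic tools. Section 3 treats the inseparable families, and Section 4 deduces the exact value and the extremal families. Section 5 deals with $k$ isolated points.

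\section{Preliminaries}
We abbreviate $X\cup\{i\}$ and $X\setminus\{i\}$ to $X+i$ and $X-i$. Equal sets count as comparable. We write $(R;S,T)$ for a copy of $\V$ with \textit{bottom} $R$ and \textit{tops} $S,T$. A set $Z$ is \textit{isolated from} $(R;S,T)$ if it is incomparable to all three sets. This happens precisely when
$$R\not\subseteq Z,\qquad Z\not\subseteq S\qquad\text{and}\qquad Z\not\subseteq T.$$
For $k\geq1$, no point of $\V+\A_k$ is comparable to all the others. Hence no copy uses $\emptyset$ or $[n]$, and a set comparable to every member of a saturated family is itself a member.

The first lemma is a standard replacement argument; compare \cite[Lemma 2]{IJ}.

\begin{lemma}\label{lem:twin}
Let $k\geq1$, let $\F$ be $(\V+\A_k)$-saturated, and let $i\in[n]$.
\begin{enumerate}
\item[(a)] If $L$ is minimal among the members containing $i$, then $L\setminus Q=\{i\}$ for some $Q\in\F$.
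\item[(b)] If $Q$ is maximal among the members not containing $i$, then $L\setminus Q=\{i\}$ for some $L\in\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, put $F=L$ and $X=L-i$. If (b) fails, put $F=Q$ and $X=Q+i$. In both cases $X\notin\F$, and every member of $\F\setminus\{F\}$ has the same relation to $X$ as it has to $F$. Take a copy of $\V+\A_k$ in $\F\cup\{X\}$. It uses $X$. It also uses $F$, as otherwise we could replace $X$ by $F$. So $X$ and $F$ are the bottom and one top, in some order. The other top then contains exactly one of them, a contradiction.
\end{proof}

From now until the end of Section 4, $\F$ is a $\hV$-saturated family on $[n]$, where $n\geq2$, and $\F^+=\F\setminus\{\emptyset\}$. The following notions and the next two lemmas come from \cite[Section 2 and Lemma 5]{IJ}. We include the short proofs.

A \textit{separator} is a set other than $\emptyset$ and $[n]$ that is comparable to every member of $\F$, and $\F$ is \textit{inseparable} if it has no separator. Separators belong to $\F$, so together with $\emptyset$ and $[n]$ they form a chain $\emptyset=S_0\subsetneq\dots\subsetneq S_p=[n]$. For $a<b$ put
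$$\F[a,b]=\{F\setminus S_a:F\in\F,\ S_a\subseteq F\subseteq S_b\},$$
a family on the ground set $S_b\setminus S_a$. We call the families $\F[a-1,a]$ the \textit{blocks} of $\F$.

\begin{lemma}\label{lem:blocks}
Each $\F[a,b]$ is $\hV$-saturated, and each block is inseparable.
\end{lemma}
\begin{proof}
A member of $\F$ outside the interval from $S_a$ to $S_b$ is comparable to every set in that interval. The incomparability graph of $\hV$ is connected. So if $X\notin\F$ lies in the interval, then any copy of $\hV$ in $\F\cup\{X\}$ lies there too. Finally, a separator of $\F[a-1,a]$ would give a separator of $\F$ strictly between $S_{a-1}$ and $S_a$.
\end{proof}

\begin{lemma}\label{lem:three}
If $\F$ is inseparable, then no member of $\F^+$ is contained in two sets of a 3-element antichain of $\F$.
\end{lemma}
\begin{proof}
Suppose otherwise, and extend the antichain to a maximal antichain $\mathcal B$ of $\F$. As $\F$ is $\hV$-free, a member inside two sets of $\mathcal B$ is inside all of them. Let $L$ be the union of all such members, so that $L\neq\emptyset,[n]$.

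Let $F\in\F$. If $F$ contains a set of $\mathcal B$, then $L\subseteq F$. If $F$ is inside two sets of $\mathcal B$, then $F\subseteq L$. Otherwise there are distinct $B,B'\in\mathcal B$ that do not contain $F$. If a member $R$ is inside every set of $\mathcal B$, then $F$ is not isolated from $(R;B,B')$, so $R\subseteq F$. Hence $L\subseteq F$ again. Thus $L$ is a separator, a contradiction.
\end{proof}

\section{The inseparable case}
Let $\mathcal E_n=\{\emptyset,[n]\}\cup\{[n]-i:i\in[n]\}$. This section is devoted to the proof of the following.

\begin{proposition}\label{prop:insep}
If $\F$ is inseparable, then $|\F|\geq n+2$, with equality only if $\F=\mathcal E_n$.
\end{proposition}

Assume throughout the section that $\F$ is inseparable. A \textit{coatom} is a maximal member of $\F\setminus\{[n]\}$. There are at least two coatoms, since $\{\emptyset,[n]\}$ is not saturated and a unique non-empty coatom would be a separator. We begin by choosing a chain along which to count.

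\begin{lemma}\label{lem:chain}
Every coatom lies on a maximal chain $C_0\subsetneq C_1\subsetneq\dots\subsetneq C_m=[n]$ of $\F^+$ such that, for all $1\leq t\leq m$ and $S,T\in\F$,
\begin{equation}\label{eq:chain}
C_{t-1}\subsetneq S\ \text{ and }\ T\subsetneq C_t\quad\Longrightarrow\quad T\subseteq S.
\end{equation}
\end{lemma}
\begin{proof}
We build the chain downwards. The step from $[n]$ to any coatom clearly satisfies \eqref{eq:chain}. Suppose we have reached a set $C$ that is not minimal in $\F^+$. Let $\mathcal S$ consist of those $S\in\F$ that are incomparable to $C$ and for which $S\cap C$ contains a member of $\F^+$. By Lemma~\ref{lem:three}, $\mathcal S$ is a chain.

Among the members of $\F^+$ covered by $C$, choose $B$ inside as few sets of $\mathcal S$ as possible. Since $\mathcal S$ is a chain, a set of $\mathcal S$ that contains $B$ contains every member covered by $C$. A member strictly containing $B$ either contains $C$ or belongs to $\mathcal S$. In both cases it contains every member strictly inside $C$, so we may take $B$ as the next set.
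\end{proof}

Fix such a chain, and put $M=C_0$ and $D_t=C_t\setminus C_{t-1}$. We say that $F\in\F^+$ has
\begin{itemize}
\item \textit{inner label} $i\in M$ if $M\setminus F=\{i\}$;
\item \textit{outer label} $j\in D_t$ if $F\setminus C_{t-1}=\{j\}$.
\end{itemize}
In the second case $t$ is the least index with $F\subseteq C_t$. Hence a set has at most one label of each kind. The set $M$ has no label. For $t\geq1$, the set $C_t$ has no inner label, and it has an outer label exactly when $|D_t|=1$.

The next lemma plays the role of Lemmas 2, 7 and 8 of \cite{IJ}.

\begin{lemma}\label{lem:label}
Every element of $[n]$ is a label of some member of $\F^+$.
\end{lemma}
\begin{proof}
Let $i\in M$. If $|M|\geq2$, apply Lemma~\ref{lem:twin}(a) to $M$. If $M=\{i\}$, take a member incomparable to $M$, which exists since $M$ is not a separator.

Now suppose that $j\in D_t$ is not a label, and let $X=C_{t-1}+j$. Then $X\notin\F$, and every member inside $X$ is inside $C_{t-1}$. Take a copy of $\hV$ in $\F\cup\{X\}$. If $X$ were its bottom, $C_{t-1}$ would contradict Lemma~\ref{lem:three}. So the 3-element antichain of the copy has the form $\{X,S,T\}$.

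Some $R\in\F^+$ with $R\subseteq C_{t-1}$ is inside $S$ or $T$. Indeed, if $X$ is a top, take $R$ to be the bottom. If $X$ is the isolated point, then $C_{t-1}$ does not contain the bottom and is not isolated from the $\V$, so $R=C_{t-1}$ works.

By Lemma~\ref{lem:three} applied to $R$, each of $C_{t-1}$ and $C_t$ is comparable to $S$ or $T$. Both $S$ and $T$ are incomparable to $X$, and $C_{t-1}\subseteq X\subseteq C_t$. So one of $S,T$ strictly contains $C_{t-1}$, and one is strictly inside $C_t$. These are different sets, as the chain is maximal. By \eqref{eq:chain} they are comparable, a contradiction.
\end{proof}

The following exchange lemma lets us control the sets with two labels.

\begin{lemma}\label{lem:exchange}
Let $j,j'\in D_t$ be distinct, and let $Q$ have inner label $i$ and outer label $j$. Then there is $R\in\F^+$, comparable to $X=Q-j+j'$, with $j'\in R$ and $i\notin R$.
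\end{lemma}
\begin{proof}
Let $Q'$ have outer label $j'$. The sets $Q,Q'$ are incomparable and lie strictly inside $C_t$. Neither is inside $C_{t-1}$, so by the maximality of the chain neither contains it. Thus $\mathcal B=\{C_{t-1},Q,Q'\}$ is an antichain.

By Lemma~\ref{lem:three}, the set $Q-j=Q\cap C_{t-1}$ contains no member of $\F^+$. Hence any member of $\F^+$ inside $X$ contains $j'$ and can serve as $R$. We may therefore assume that there is no such member. Then $X\notin\F$, and $X$ is the isolated point or the bottom of a copy of $\hV$ in $\F\cup\{X\}$. Let $S,T$ be the tops of this copy.

\medskip
\noindent\textbf{Case 1.} $X$ is the isolated point.

By Lemma~\ref{lem:three}, every member of $\F$ is comparable to $S$ or $T$. So one of them, say $S$, is comparable to two sets of $\mathcal B$. By the same lemma it is not inside both, so it contains both. If one of the two is $C_{t-1}$, then $S$ contains $Q$ and $Q'$ by \eqref{eq:chain}. In any case $S\supseteq Q\cup Q'\supseteq X$, a contradiction.

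\medskip
\noindent\textbf{Case 2.} $X$ is the bottom.

Now $S$ and $T$ lie in a 3-element antichain of $\F$, so one of them, say $S$, does not contain $Q$. Since $j'\in S$, the set $S$ is inside neither $Q$ nor $C_{t-1}$. By \eqref{eq:chain} it does not contain $C_{t-1}$. Thus $\{S,C_{t-1},Q\}$ is an antichain, and Lemma~\ref{lem:three} gives $M\not\subseteq S$. As $M-i\subseteq X\subseteq S$, we get $i\notin S$, and we take $R=S$.
\end{proof}

Define a multigraph $\Gamma$ on $[n]$ as follows. Each set with two labels is an edge joining those labels, and each set with exactly one label is a loop at that label. A component on $v$ vertices has at least $v$ edges, counting loops, unless it is a tree, in which case it has $v-1$. (A tree has no loops or parallel edges.) By Lemma~\ref{lem:label} every tree component has an edge, and so has a vertex outside $M$. Its \textit{height} is the largest $t$ for which it meets $D_t$.

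\begin{lemma}\label{lem:trees}
Different tree components of $\Gamma$ have different heights. If $t$ is the height of a tree component, then $C_t$ has no label.
\end{lemma}
\begin{proof}
If $C_t$ has a label $j$, then $D_t=\{j\}$ and $C_t$ is a loop at $j$. This proves the second statement.

Suppose that $K$ and $K'$ are different tree components of height $t$. Choose $j\in K\cap D_t$, $j'\in K'\cap D_t$, and an edge $Q$ joining $j$ to some $i\in M$. Take $X$ and $R$ as in Lemma~\ref{lem:exchange}.

If $R\subseteq X$, then $R$ has outer label $j'$. Since $i\notin R$, it is either a loop at $j'$ or an edge joining $j'$ to $i\in K$. Both are impossible.

If $R\supseteq X$, then $R$ has inner label $i$. It is not a loop, so it has an outer label $j''\in K$, and $j''\in D_s$ for some $s\leq t$. But then $j'\in R\setminus C_{s-1}=\{j''\}$, so $j'\in K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:insep}]
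Let $\Gamma$ have $\tau$ tree components. At least $n-\tau$ members of $\F^+$ have a label. By Lemma~\ref{lem:trees}, at least $\tau+1$ have none, counting $M$. Together with $\emptyset$, this gives
$$|\F|\geq(n-\tau)+(\tau+1)+1=n+2.$$

Suppose that $|\F|=n+2$. Then the following hold for every chain given by Lemma~\ref{lem:chain}.
\begin{enumerate}
\item[(E1)] No component of $\Gamma$ has more edges than vertices.
\item[(E2)] Every unlabelled member of $\F^+$ other than $M$ is a set $C_t$, where $t$ is the height of a tree component.
\end{enumerate}

\noindent\textbf{Case I.} There are exactly two coatoms, $A$ and $B$.

Take the chain through $A$. Every member other than $[n]$ that meets $D_m=[n]\setminus A$ is inside $B$. Suppose that $|D_m|\geq2$. Then $[n]$ has no label, so Lemma~\ref{lem:label} gives $D_m\subseteq B$, and $B$ has no outer label. By (E2), $B$ has an inner label, and some tree component has an edge $Q$ joining some $i\in M$ to an element of $D_m$. As $M-i\subseteq Q\subseteq B$, the inner label of $B$ is $i$. So $B$ is a loop in a tree, which is absurd.

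Hence $A=[n]-j$ for some $j$, and by symmetry $B=[n]-i$ for some $i\neq j$. Now $[n]$ is a loop at $j$, and $B$ also has outer label $j$. By (E1), $B$ is not a loop, so $i\in M$ and $B$ joins $i$ to $j$. Any further member containing $j$ would have outer label $j$ and would miss $i$. It would be a second loop at $j$ or a second edge from $i$ to $j$, contrary to (E1).

So only $B$ and $[n]$ contain $j$, and by symmetry only $A$ and $[n]$ contain $i$. Since $i\in M$, we get $M=A$. Thus $A$ is minimal in $\F^+$, and by symmetry so is $B$. Therefore $\F=\{\emptyset,A,B,[n]\}$, which gives $n=2$ and $\F=\mathcal E_2$.

\medskip
\noindent\textbf{Case II.} There are at least three coatoms.

By Lemma~\ref{lem:three}, each member of $\F^+\setminus\{[n]\}$ is inside exactly one coatom. A $\V$ in $\F^+$ would thus lie under a single coatom, and any other coatom would be isolated from it. So $\F^+$ is $\V$-free. Hence each of its $n$ members other than $[n]$ is covered by exactly one member, and $\F^+$ has exactly $n$ covering pairs.

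We show that each $i\in[n]$ is the difference of a covering pair, adapting the argument for posets with legs in \cite{FPST}. Choose $R\subsetneq L$ in $\F^+$ with $i\in L\setminus R$ and with $L$ minimal. Such pairs exist, with $L=[n]$, because $\{i\}$ is not a separator. Suppose that $X=L-i\notin\F$, and take a copy of $\hV$ in $\F\cup\{X\}$. The set $X$ is not its isolated point, as $\F^+$ is $\V$-free. It is not the bottom, by Lemma~\ref{lem:three} applied to $R$. So the $\V$ has the form $(R';X,L')$. The sets $L$ and $L'$ both contain $R'$, so they are comparable. As $L'$ is incomparable to $X$, we get $L'\subsetneq L$ and $i\in L'\setminus R'$, contradicting the choice of $L$.

It follows that every covering pair differs in a single element, and that each element occurs for exactly one pair. In particular each coatom has the form $A=[n]-j$. Suppose that $A$ covers a member $A-l$ of $\F^+$. Following covering pairs up to $[n]$, we see that members of $\F^+$ missing $j$ are inside $A$, and those missing $l$ are inside $A-l$. Take the chain through a different coatom. Then $M\not\subseteq A$, so $j,l\in M$. A member of $\F^+$ missing $l$ also misses $j$, so $l$ is not a label, contrary to Lemma~\ref{lem:label}. Hence all members of $\F^+\setminus\{[n]\}$ are coatoms, and $\F=\mathcal E_n$.
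\end{proof}

\section{Proof of the main theorem}
It remains to put the blocks together. Let
$$\mathcal E_n'=\{\emptyset,\{n\},[n]\}\cup\{[n]-i:i\in[n-1]\}.$$

\begin{theorem}\label{thm:main}
For every $n\geq2$ we have $\sat(n,\hV)=n+2$. Up to a permutation of $[n]$, the $\hV$-saturated families of size $n+2$ are exactly $\mathcal E_n$ and, when $n\geq4$, $\mathcal E_n'$.
\end{theorem}
\begin{proof}
We first check the two families; $\mathcal E_n$ is the construction from \cite{IJ}. Both are $\hV$-free, since the bottom of any $\V$ in them is comparable to every member. A set $X\notin\mathcal E_n$ misses two elements $i,i'$ and contains an element $l$, and then $[n]-l$ is isolated from $(X;[n]-i,[n]-i')$. So $\mathcal E_n$ is saturated.

Let $n\geq4$ and $X\notin\mathcal E_n'$. Then $X$ meets $[n-1]$. If it misses two elements of $[n-1]$, the same argument applies. Otherwise $n\notin X$ and $X$ contains distinct $l,l'\in[n-1]$, so $X$ is isolated from $(\{n\};[n]-l,[n]-l')$. So $\mathcal E_n'$ is saturated.

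Now let $\F$ be any $\hV$-saturated family. Consecutive blocks share one member of $\F$, so
$$|\F|-n-1=\sum_{a=1}^p\Big(|\F[a-1,a]|-|S_a\setminus S_{a-1}|-1\Big).$$
Call a block \textit{trivial} if its ground set has one element. A trivial block contributes 0 to the sum. By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:insep}, every other block contributes at least 1. Two consecutive blocks cannot both be trivial, by Lemma~\ref{lem:blocks}, since a chain on a 2-element ground set is not saturated. As $n\geq2$, some block is non-trivial, and $|\F|\geq n+2$.

If equality holds, there is exactly one non-trivial block, and it is a copy of some $\mathcal E_q$. There is no block above it. Indeed, otherwise $\mathcal E_q\cup\{[q+1]\}$ would be saturated on $[q+1]$, whereas adding $\{q+1\}$ to it creates no $\V$ with a non-empty bottom. There is at most one block below it. So $\F=\mathcal E_n$, or $n\geq3$ and $\F$ is a relabelling of $\mathcal E_n'$. Finally, $\mathcal E_3'$ is not saturated, because $\{1\},\{3\},\{1,3\},\{2,3\}$ do not form a $\hV$.
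\end{proof}

\section{More isolated points}
In this section we prove the following.

\begin{theorem}\label{thm:k}
Let $k\geq1$. For all sufficiently large $n$,
$$\frac{n}{4k+1}\leq\sat(n,\V+\A_k)\leq\frac{100n}{k}.$$
The lower bound holds for every $n$.
\end{theorem}

\subsection{The lower bound}
Call a non-empty family $\mathcal G$ of non-empty sets \textit{rich} if, for every $G\in\mathcal G$ and at least half of the elements $i\in G$, there is $G'\in\mathcal G\cup\{\emptyset\}$ with $G\setminus G'=\{i\}$.

\begin{lemma}\label{lem:rich}
If $\mathcal G$ is rich, then $|\bigcup\mathcal G|\leq2|\mathcal G|$.
\end{lemma}
\begin{proof}
Let $j\in\bigcup\mathcal G$, and let $G$ be a largest member containing $j$. The set $G$, together with the sets $G'$ given by elements $i\neq j$, provides at least $|G|/2$ distinct members containing $j$. Each has size at most $|G|$. So the sum of $1/|H|$ over the members $H$ containing $j$ is at least $1/2$. Summing over $j$ gives the result.
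\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:k}]
Let $\F$ be $(\V+\A_k)$-saturated. For $F\in\F$ put
$$\partial F=\{i:F\setminus Q=\{i\}\text{ for some }Q\in\F\}.$$
For $W\subseteq[n]$, let $t(W)$ be the number of distinct sets $F\cap W$ with $F\in\F$, and let $a(W)$ be the number of $F\in\F$ for which $\partial F$ meets $W$. Both are non-decreasing in $W$. Put
$$g(W)=2(t(W)-1)+(4k-1)a(W).$$
As $g([n])\leq(4k+1)|\F|$, it suffices to show that $g(W)\geq|W|$ for all $W$. Suppose that $W$ is a minimal counterexample. Then $W\neq\emptyset$, and $g(W)-g(W\setminus D)<|D|$ for every non-empty $D\subseteq W$. Call $F\cap W$ the \textit{trace} of $F$. We obtain two properties.
\begin{enumerate}
\item[(P1)] If $\partial F$ meets $W$, then $|\partial F\cap W|\geq4k$.
\item[(P2)] For every $C\in\F$, the family $\{(F\triangle C)\cap W:F\in\F\}$ has no rich subfamily. In particular, taking $C=\emptyset$, no family of traces is rich.
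\end{enumerate}
For (P1), take $D=\partial F\cap W$, whose removal lowers $a$. For (P2), let $\mathcal G$ be a rich subfamily and take $D=\bigcup\mathcal G$. The $|\mathcal G|$ corresponding traces differ from the trace of $C$ but agree with it outside $D$. So removing $D$ lowers $g$ by at least $2|\mathcal G|$, which is at least $|D|$ by Lemma~\ref{lem:rich}.

Let $\mathcal H$ consist of the members of $\F$ that meet $W$. Call $L\in\mathcal H$ \textit{active} if $\partial L$ meets $W$. For such an $L$ and each $i\in\partial L\cap W$, fix $Q_{L,i}\in\F$ with $L\setminus Q_{L,i}=\{i\}$, and let $N(L)$ be the family of these sets. By (P1), $N(L)$ is an antichain of at least $4k$ members of $\mathcal H$, none of which contains $L$. By Lemma~\ref{lem:twin}(a), every minimal member $M$ of $\mathcal H$ is active, with $\partial M\cap W=M\cap W$.

Say that $B\in\mathcal H$ \textit{supports} an active set $L$ if $B$ is inside at least two sets of $N(L)$. Since $\F$ is $(\V+\A_k)$-free, $B$ is then inside all but at most $k-1$ sets of $N(L)$. A set is \textit{supported} if it is active and some member of $\mathcal H$ supports it. For active $L$, list the sets of $N(L)$ in order of size, and let $\phi(L)$ be the size of the $(k+1)$-th smallest.

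\begin{claim}\label{cl:phi}
If an active set $L'$ supports $L$, then $\phi(L')<\phi(L)$.
\end{claim}
\begin{proof}
Two of the $k+1$ smallest sets of $N(L)$, say $T$ and $T'$, contain $L'$. At most $k-1$ sets of $N(L')$ are isolated from $(L';T,T')$, and none contains $L'$. So at least $3k+1$ of them are strictly inside $T$ or $T'$.
\end{proof}

\begin{claim}\label{cl:few}
If $M$ is active and not supported, then fewer than $2k$ sets of $N(M)$ contain a supported set.
\end{claim}
\begin{proof}
Suppose that $p\geq1$ distinct sets of $N(M)$ contain supported sets $L_1,\dots,L_p$ respectively, numbered so that $\phi(L_1)$ is least. As $M$ is not supported, no member of $\mathcal H$ is inside two of the $L_a$. In particular they form an antichain of size $p$.

Let $B$ support $L_1$. Since $3k+1\geq4$, it is inside four sets $T_1,\dots,T_4$ of $N(L_1)$. At most one $L_a$ contains $B$, and at most $2(k-1)$ are isolated from $(B;T_1,T_2)$ or from $(B;T_3,T_4)$. Any other $L_a$ would be inside one of $T_1,T_2$ and one of $T_3,T_4$. It would therefore support $L_1$, contrary to Claim~\ref{cl:phi}. So $p\leq2k-1$.
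\end{proof}

\begin{claim}\label{cl:const}
If $C\in\mathcal H$ contains no supported set, then every member of $\mathcal H$ inside $C$ has the same trace as $C$.
\end{claim}
\begin{proof}
Let $C$ be a minimal counterexample, and let $\mathcal D=\{F\in\mathcal H:F\subsetneq C\}$. By minimality, comparable members of $\mathcal D$ have equal traces. For $F\subseteq C$ write $G_F=(C\setminus F)\cap W$.

The non-empty sets $G_F$ with $F\in\mathcal D$ form a non-empty family, which by (P2) is not rich. So there are $B\in\mathcal D$ and $j\in G_B$ such that $G_B\setminus G_Z\neq\{j\}$ for all $Z\in\mathcal D\cup\{C\}$. We may take $B$ to be maximal in $\mathcal D$, as this does not change its trace. A member $Z$ with $Z\setminus B=\{j\}$ would lie in $\mathcal D\cup\{C\}$ and satisfy $G_B\setminus G_Z=\{j\}$, so there is none. By Lemma~\ref{lem:twin}(b), there is $T\in\F$ with $B\subsetneq T$ and $j\notin T$. By the maximality of $B$, the sets $T$ and $C$ are incomparable, so $(B;C,T)$ is a $\V$.

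Let $\mathcal D_j=\{F\in\mathcal D:j\in F\}$. Consider any $L\subseteq C$ that is minimal among the members containing $j$. It is active by Lemma~\ref{lem:twin}(a), and it is not supported. Among the sets of $N(L)$, at most one misses $j$, at most one contains $B$, and at most $k-1$ are isolated from $(B;C,T)$. Each of the others is inside $C$ or $T$. It contains $j$ but not $L$, so it is strictly inside $C$. Thus all but at most $k+1$ sets of $N(L)$ belong to $\mathcal D_j$. As $4k\geq2(k+1)$, at least half of them do. In particular $\mathcal D_j$ is non-empty.

Each $F\in\mathcal D_j$ contains a minimal member $L$ of $\mathcal H$, which has the same trace as $F$. The previous paragraph applies to this $L$, and $\partial L\cap W=L\cap W$. So the traces of the members of $\mathcal D_j$ form a rich family, contradicting (P2).
\end{proof}

Finally, let $\mathcal M$ consist of the minimal members of $\mathcal H$ that are not supported. A supported set is supported by some minimal member of $\mathcal H$. So by Claim~\ref{cl:phi}, a minimal member with the least value of $\phi$ belongs to $\mathcal M$, and $\mathcal M$ is non-empty.

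Let $M\in\mathcal M$. By Claim~\ref{cl:few}, for at least half of the elements $i\in M\cap W$ the set $Q_{M,i}$ contains no supported set. For such an $i$, a minimal member of $\mathcal H$ inside $Q_{M,i}$ belongs to $\mathcal M$, and by Claim~\ref{cl:const} it has the same trace as $Q_{M,i}$. Hence the traces of the members of $\mathcal M$ form a rich family. This contradicts (P2).
\end{proof}

\subsection{The upper bound}
Our construction uses lines of a grid and their complements. This idea appears in \cite[Example 3.1]{FPST}, and is combined with a few marker elements in \cite{IJfalse}. Here we need a long sequence of grids of fixed size.

Let $m\geq4$ and $r\geq3$. Take $m\times m$ grids $G_1,\dots,G_r$, a set $G_0$, and elements $x_t,y_t$ for $0\leq t\leq r$, all pairwise disjoint. Put
$$U_t=\bigcup_{s<t}\big(G_s\cup\{x_s,y_s\}\big)\qquad\text{and}\qquad\Omega=U_{r+1}.$$
For $1\leq t\leq r$ and each row $\ell$ of $G_t$, define three \textit{row sets of level $t$}:
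$$A_\ell=(U_t-y_{t-1})\cup\ell,\qquad B_\ell=(U_t+x_t)\cup\ell,\qquad C_\ell=(U_t+x_t)\cup(G_t\setminus\ell).$$
For each column define three \textit{column sets} in the same way, with the letters $x$ and $y$ interchanged. Let $\mathcal L$ be the family of all these sets. It is divided into $3r$ \textit{layers}: the $A$-sets, $B$-sets and $C$-sets of level 1, then those of level 2, and so on. Each layer consists of $2m$ sets of equal size. The strict containments in $\mathcal L$ are exactly the following.
\begin{itemize}
\item Within a level, $A_\ell\subsetneq B_\ell\subsetneq C_{\ell'}$ for distinct parallel lines $\ell,\ell'$.
\item Each set is inside every set of higher level, except that $B_\ell,C_\ell\not\subseteq A_{\ell'}$ when $\ell\subseteq G_t$, $\ell'\subseteq G_{t+1}$, and one of $\ell,\ell'$ is a row and the other a column.
\end{itemize}

\begin{lemma}\label{lem:ladder}
The family $\mathcal L$ has width $2m$ and is $(\V+\A_{m+2})$-free. Its first level contains a copy of $\V+\A_{m+1}$.
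\end{lemma}
\begin{proof}
The row sets can be covered by $m$ chains, and so can the column sets. This gives the width. Let $(R;S,T)$ be a $\V$ in $\mathcal L$, where by symmetry $R$ is a row set of level $t$. It suffices to show that at most one row set, or no column set, is isolated from it.

If $S$ and $T$ have level $t$, then $R\in\{A_\ell,B_\ell\}$ for some row $\ell$, and the tops are the $C$-sets of two other rows. The only isolated row set is $C_\ell$. Together with the $m$ column $C$-sets of level $t$, this also gives the copy of $\V+\A_{m+1}$.

Suppose now that $T$ has level greater than $t$. All row sets of level greater than $t$ contain $R$. If $T$ contains all the other row sets, then no row set is isolated. Otherwise $T$ is the $A$-set of a column of $G_{t+1}$, and so $R$ is an $A$-set. Then every column set contains $R$ or is inside $T$.
\end{proof}

\begin{lemma}\label{lem:gaps}
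There is a set $\Sigma$ of at most $7r$ integers with the following property. If $F\subseteq Y\subseteq F'$, where $F$ and $F'$ lie in consecutive layers, and $\mathcal L\cup\{Y\}$ is $(\V+\A_{m+2})$-free, then $|Y|\in\Sigma$.
\end{lemma}
\begin{proof}
The layers themselves give $3r$ sizes, so assume that $F\subsetneq Y\subsetneq F'$. By symmetry, $F$ and $F'$ are row sets. Let $F$ have level $t$.

\medskip
\noindent\textbf{Case 1.} $F=A_\ell$ and $F'=B_\ell$.

Here $|F'\setminus F|=2$, so we get one further size for each $t$.

\medskip
\noindent\textbf{Case 2.} $F=B_\ell$ and $F'=C_{\ell'}$.

The set $Y$, and the sets $B_p,C_p$ for rows $p$ of $G_t$, contain $x_t$ but not $y_t$. So they are incomparable to the $m$ column $C$-sets of level $t$. We rule this case out by finding a $\V+\A_2$ among them.

The set $Y$ meets at least two rows $p,p'$ of $G_t$. If it is disjoint from two rows $q,q'$, then $C_p$ and $C_{p'}$ are isolated from $(Y;C_q,C_{q'})$. Otherwise $Y$ meets every row except $\ell'$. As $Y\neq C_{\ell'}$, there is a row $p\neq\ell'$ not contained in $Y$. Choose distinct rows $q,q'\notin\{p,\ell'\}$. Then $Y$ and $C_p$ are incomparable, and both are isolated from $(B_p;C_q,C_{q'})$.

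\medskip
\noindent\textbf{Case 3.} $F=C_\ell$ and $F'=A_{\ell'}$, where $\ell'$ is a row of $G_{t+1}$.

Now $Y=C_\ell\cup D\cup D'$ with $D\subseteq\ell$ and $D'\subseteq\ell'$. Note that $y_t\notin Y$ and that $2m-2\geq m+2$.

Suppose that $0<|D|<m$. Then $Y$ contains a column $c$ of $G_t$, and $(A_c;Y,B_c)$ is a $\V$. The sets $B_{c'}$ for columns $c'\neq c$ of $G_t$, and $C_p$ for rows $p\neq\ell$ of $G_t$, form an antichain of size $2m-2$ isolated from it. This is impossible.

Suppose that $D'$ is a single cell, lying in the column $c$ of $G_{t+1}$. Then $(Y;B_{\ell'},B_c)$ is a $\V$, and the other $2m-2$ $B$-sets of level $t+1$ are isolated from it. This is impossible too.

Suppose that $3\leq|D'|<m$, and let $c$ be a column of $G_{t+1}$ disjoint from $D'$. Then $(Y;A_{\ell'},C_c)$ is a $\V$. The sets $A_p$ for rows $p\neq\ell'$ of $G_{t+1}$, and $C_{c'}$ for columns $c'$ meeting $D'$, form an antichain of size $m-1+|D'|\geq m+2$ isolated from it. Again this is impossible.

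Hence $|D|\in\{0,m\}$ and $|D'|\in\{0,2,m\}$. So $|Y|-|C_\ell|\in\{2,m,m+2\}$, which gives three further sizes for each $t$.
\end{proof}

To force new sets to lie between consecutive layers, we place two copies of $\mathcal L$ side by side, so that each restricts the other.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:k}]
The case $k=1$ follows from Theorem~\ref{thm:main}. Let $2\leq k\leq33$ and $n\geq3k$. The singletons and their complements form a $(\V+\A_2)$-free family. Extend it to a $(\V+\A_k)$-saturated family $\F$. No member $X$ has $k\leq|X|\leq n-2$, since $X$ would be the bottom of a copy whose other sets are complements of singletons. Two intersecting members of size less than $k$ are comparable, since otherwise they would be the tops of a copy whose other sets are singletons. So the non-empty members of size less than $k$ form a laminar family, and there are at most $2n-1$ of them. Thus $|\F|\leq3n+1$, which is at most $100n/k$ for large $n$.

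Now let $k\geq34$ and $m=\lfloor(k-2)/3\rfloor$, so that $3m+2\leq k\leq3m+4\leq4m-1$. Let $\mathcal T$ be a copy of $\V+\A_{k-2m-1}$ in the power set of a set $H$ of size $k$. Its width is $k-2m+1\leq2m$. For large $n$ we can choose $r$, and $G_0$ with $|G_0|<m^2+2$, so that $[n]$ is the disjoint union of $\Omega$, $H$, two elements $w_0,w_1$, and two sets $E_0,E_1$ of size $k-m-2\geq2m$. Partition each $E_\alpha$ into $2m$ non-empty parts. For $\alpha\in\{0,1\}$, \textit{side $\alpha$} is the union of the four families
\begin{align*}
\mathcal I_\alpha&=\{\{e\}:e\in E_\alpha\},&
\mathcal J_\alpha&=\{P+w_\alpha:P\text{ is a part of }E_\alpha\},\\
\mathcal L_\alpha&=\{(E_\alpha+w_\alpha)\cup F:F\in\mathcal L\},&
\mathcal T_\alpha&=\{E_0\cup E_1\cup\{w_\alpha\}\cup\Omega\cup T:T\in\mathcal T\}.
\end{align*}
The family $\mathcal I_\alpha\cup\mathcal J_\alpha$ is $\V$-free and lies entirely below $\mathcal L_\alpha$, which lies entirely below $\mathcal T_\alpha$. So side $\alpha$ has width $k-m-2$, and without $\mathcal I_\alpha$ it has width $2m$. The only containments between the sides are that $\mathcal I_\alpha$ lies below $\mathcal T_{1-\alpha}$.

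We check that the union of the two sides is $(\V+\A_k)$-free. Take a $\V$ with its bottom $R$ on side 0, say, and an antichain isolated from it. If a top is on side 1, then $R\in\mathcal I_0$ and that top is in $\mathcal T_1$. No set on side 1 is then isolated, so the antichain has at most $k-m-2$ sets. Otherwise both tops are in $\mathcal L_0$ or both are in $\mathcal T_0$. If $R\in\mathcal T_0$, the antichain has at most $k-2m-1$ sets on side 0. It avoids $\mathcal I_1$, so it has at most $2m$ sets on side 1. If $R\notin\mathcal T_0$, a set on side 0 can be isolated only when both it and the $\V$ lie in $\mathcal L_0$. By Lemma~\ref{lem:ladder}, the antichain then has at most $m+1$ sets on side 0, and it has at most $k-m-2$ on side 1. In every case its size is at most $k-1$.

Extend the union of the two sides to a saturated family $\F$. Call a set $X$ \textit{central} if $X\cap\Omega\not\subseteq U_2$ and $U_{r-1}\not\subseteq X$. The number of non-central subsets of $[n]$ is bounded in terms of $k$. Let $X\in\F$ be central.

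Suppose that $w_0,w_1\notin X$. Then $X$ is incomparable to every set of $\mathcal J_0$ and to every set in the first level of $\mathcal L_1$. If $X\cap E_0=\emptyset$, then $X$, the family $\mathcal I_0$, and a copy of $\V+\A_{m+1}$ in that level together form a $\V+\A_k$. Otherwise take $e\in X\cap E_0$, and $J\in\mathcal J_0$ with $e\in J$. The other sets of $\mathcal J_0$ and the first layer of $\mathcal L_1$ form an antichain of size $4m-1\geq k$ isolated from $(\{e\};X,J)$. Both are impossible, so by symmetry we may assume that $w_0\in X$.

The members of $\F$ that contain $w_0$ but not all of $\Omega$ are incomparable to every set of $\mathcal T_1$. Therefore
\begin{equation}\label{eq:width}
\{F\in\F:w_0\in F,\ \Omega\not\subseteq F\}\text{ has width at most }2m.
\end{equation}
This family includes $X$ and $\mathcal L_0$, so $X$ is comparable to some set in each layer of $\mathcal L_0$. Being central, $X$ is inside no set of the first layer and contains no set of the last. Consider the last layer that has a set inside $X$. Then $X$ is inside a set of the next layer. Hence $X=(E_0+w_0)\cup Y$, where $Y$ lies between sets from consecutive layers of $\mathcal L$.

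All sets of $\mathcal L_0\cup\{X\}$ are incomparable to the $k-m-2$ sets of $\mathcal I_1$. So $\mathcal L\cup\{Y\}$ is $(\V+\A_{m+2})$-free, and $|Y|\in\Sigma$ by Lemma~\ref{lem:gaps}. By \eqref{eq:width}, each value of $|Y|$ occurs for at most $2m$ sets $X$. Counting both sides and using $r\leq n/m^2$, the number of central members is at most
$$2\cdot2m\cdot7r\leq\frac{28n}{m}\leq\frac{84n}{k-4}\leq\frac{96n}{k}.$$
Thus $|\F|\leq100n/k$ for large $n$.
\end{proof}

\section{Concluding remarks}
Both extremal families in Theorem~\ref{thm:main} contain, for every $i\in[n]$, two sets that differ exactly in $i$. So Conjecture 10 of \cite{IJ}, which predicts this for minimum saturated families, holds for $\hV$. An example in \cite{IJ} shows that larger $\hV$-saturated families need not have this property.

The bound $n+1$ of Conjecture~\ref{conj} holds for $\V$ and for $\hV$. By Theorem~\ref{thm:k} it fails for $\V+\A_k$ whenever $k\geq100$, even though the saturation number stays linear. We do not know the least $k$ for which it fails, and we have not tried to optimise the constants in Theorem~\ref{thm:k}. The first open case is $k=2$. Here the singletons, their complements, $\emptyset$ and $[n]$ form a saturated family of size $2n+2$ for $n\geq4$, and it would be interesting to know whether this is optimal for large $n$.

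\end{document}
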